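\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Lc{\mathcal{L}}
\def\Nc{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\Vc{\mathcal{V}}
\def\mf{\mathfrak{m}}
\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}

\begin{document}

\title{Planarizations without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planarization is a map from a part of the projective plane to $\P^n$ that takes lines into hyperplanes. We prove that in characteristic zero, for every $n$, an arbitrary planarization has an algebraic description on arbitrarily large grids. No regularity is assumed. Continuous real planarizations have the same description on an open set. For $n=3$ there are five types, one of which is missing from the smooth classification of Petrushchenko and Timorin, and we obtain a global result for measurable maps.
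\end{abstract}
\maketitle

\section{Introduction}
Fix a field $K$ of characteristic zero, and write $\P^n$ for the projective $n$-space over $K$. A map $\Phi:U\to\P^n$ defined on a set $U\subset\P^2$ is a \emph{planarization} if, for each line $\la$, some hyperplane contains $\Phi(\la\cap U)$. The notion is due to Timorin \cite{Ti}. The case $n=2$ is the subject of the Fundamental Theorem of Projective Geometry, which M\"obius proved for continuous bijections and von Staudt freed from continuity. For $n=3$, Petrushchenko and Timorin \cite{PT} gave a local classification under the assumption that $\Phi$ is sufficiently smooth.

We drop this assumption altogether, and we allow any $n$. The role of open sets is then played by grids. A \emph{grid of size $M$} is the image of $\{(x,y)\in\Z^2:|x|,|y|\le M\}$ under a projective transformation of $\P^2$. If $K=\R$ or $\C$, every nonempty open set contains grids of all sizes.

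\begin{mainthm}
Suppose that $U\subset\P^2$ contains grids of all sizes, and let $\Phi:U\to\P^n$ be an arbitrary planarization. Then, for every $M$, there is a grid $V\subset U$ of size $M$ such that $\Phi|_V$ is a section of a rational pair. If $n=3$, then $\Phi|_V$ is trivial, co-trivial, quadratic, dual quadratic, or a Togliatti map.
\end{mainthm}

Here are the definitions. Let $1\le r\le s\le n$. A \emph{rational pair of type $(r,s)$} consists of rational maps
$$
\al:\P^2\dashrightarrow \mathrm{Gr}(r,K^{n+1}),\qquad
\be:\P^{2*}\dashrightarrow \mathrm{Gr}(s,K^{n+1})
$$
such that $\be(\la)=\sum_{z\in\la}\al(z)$ for a generic line $\la$, and $\al(z)=\bigcap_{\la\ni z}\be(\la)$ for a generic point $z$. In Pl\"ucker coordinates, both maps have degree at most $n(n-1)/2$ (Lemma \ref{l:deg}). A \emph{section} of the pair over $V$ is a map $\Phi:V\to\P^n$ such that, for all $z\in V$, the space $\al(z)$ is defined and contains $\Phi(z)$. Every section is a planarization. If $r=1$, a section is just a restriction of $\al$.

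Now let $n=3$. As in \cite{PT}, a planarization is \emph{trivial} if its image is coplanar, and \emph{co-trivial} if the planes containing the images of lines can be chosen to have a common point. It is \emph{quadratic} if it is given by four quadratic forms. It is \emph{dual quadratic} if it is a section of a pair of type $(1,3)$ with $\deg\be=2$. Finally, a \emph{Togliatti map} is a rational map that takes the form
$$
[x_0:x_1:x_2]\mapsto[x_0^3:x_1^3:x_2^3:x_0x_1x_2]
$$
in suitable coordinates over the algebraic closure of $K$.

The last class does not occur in the Main Theorem of \cite{PT}, and that theorem is incorrect without it (we refer to the arXiv version). Indeed, on the line $\xi_0x_0+\xi_1x_1+\xi_2x_2=0$ we have
$$
\xi_0^3x_0^3+\xi_1^3x_1^3+\xi_2^3x_2^3-3\xi_0\xi_1\xi_2\,x_0x_1x_2=0,
$$
and on a generic line this is the only linear relation. Thus both the map and its dual are cubic with linearly independent components, which rules out the other four classes on every open set. The map sends the line $x_0=0$ three-to-one onto a line; this possibility is overlooked at the end of \cite[Section 4]{PT}.

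Over $\R$, mild regularity gives conclusions on larger sets. In the next two theorems, $K=\R$, and $U$ is open and nonempty.

\begin{thm}\label{t:meas}
Let $\Phi:U\to\P^3$ be a Lebesgue measurable planarization. Then either $\Phi$ is trivial or co-trivial on a set of positive measure, or it coincides with a single quadratic, dual quadratic or Togliatti map on all of $U$ outside an algebraic curve.
\end{thm}

\begin{thm}\label{t:cont}
If a planarization $\Phi:U\to\P^n$ is continuous, then the conclusion of the Main Theorem holds on a nonempty open set $V\subset U$.
\end{thm}

Without regularity, one cannot have an open set: Section \ref{s:ex} contains a counterexample. On the other hand, for real pairs of type $(1,n)$ the conclusion of the Main Theorem spreads from one large grid to a dense subset of $U$ (Proposition \ref{p:spread}). We do not list the rational pairs for $n\ge4$, and we treat measurable maps only for $n=3$.

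For smooth planarizations satisfying a nondegeneracy condition, the rationality of the dual map and the bound $n(n-1)/2$ are proved in \cite{Ti} for all $n$. We use the Wronskian argument of that paper; the same bound appears in Meylan's work on maps between spheres \cite{Me}. The Togliatti map is classical. It goes back to Togliatti's study of Laplace equations, see \cite{MMO}, and it appears in Faran's classification of maps from the two-ball to the three-ball \cite{Fa}, which are holomorphic planarizations. We claim no novelty for the list of rational planarizations in $\P^3$, but we include a short proof of it. Other weakenings of the hypotheses of the Fundamental Theorem, for maps taking lines to lines, can be found in \cite{AS,KLOS}.

The main task is to differentiate a map that has no regularity. The multidimensional Szemer\'edi theorem reduces the problem to a limit object on $\P^2(\Q)$ that is determined by finitely many values. A finite index subgroup of $\SL_3(\Z)$ acts on the field generated by these values. The method of Cantat and Xie \cite{CX}, which builds on \cite{Be,Po}, then makes the limit object $p$-adic analytic.

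\subsubsection*{Organization of the paper}
Section \ref{s:pairs} deals with rational pairs and classifies them for $n=3$. Section \ref{s:conf} states a finite form of the Main Theorem and carries out the combinatorial reduction. The proof is completed in Section \ref{s:padic}. Theorems \ref{t:meas} and \ref{t:cont} are proved in Sections \ref{s:meas} and \ref{s:cont}, and the discontinuous example is given in Section \ref{s:ex}.

\section{Rational pairs}\label{s:pairs}
We write $z=(x,y)$ for a point of an affine chart and $\partial_v$ for the derivative along a vector $v$.

Let $f_1,\dots,f_r$ be independent vector functions of $z$. Let $E_k$ be the span of the derivatives $\partial_v^jf_i$ with $j\le k$, for generic $(z,v)$. Once $E_{k+1}=E_k$, the sequence stays constant. Hence, if its final dimension is $r+c$, the final space is represented by a nonzero multivector
\begin{equation}\label{e:w}
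w(z,v)=f_1\wedge\dots\wedge f_r\wedge\partial_v^{k_1}f_{i_1}\wedge\dots\wedge\partial_v^{k_c}f_{i_c},\qquad k_j\le j.
\end{equation}
As a function of $v$, this is a homogeneous polynomial of degree at most $c(c+1)/2$. For $r=1$, this observation is \cite[Proposition 2.1]{Ti}.

\begin{lem}\label{l:deg}
In a rational pair of type $(r,r+c)$, both maps have degree at most $c(c+1)/2$.
\end{lem}

\begin{proof}
Take a rational frame $f_1,\dots,f_r$ of $\al$. Then $w(z,\cdot)$ represents the restriction of $\be$ to the pencil of lines through a generic point $z$, and this restriction has the same degree as $\be$. Passing to annihilators interchanges the roles of $\al$ and $\be$.
\end{proof}

\begin{prop}\label{p:three}
For $n=3$, every section of a rational pair is trivial, co-trivial, quadratic, dual quadratic, or a Togliatti map. Pairs of type $(1,3)$ give maps of the last three kinds.
\end{prop}

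\begin{proof}
We use Lemma \ref{l:deg}. If $r=s$, then $\al$ is constant. For type $(1,2)$, the map $\al$ is linear. In both cases the sections are trivial. For type $(2,3)$, the map $\be$ is linear, so the planes $\be(\la)$ have a common point and the sections are co-trivial. For type $(1,3)$, both degrees are $2$ or $3$. It remains to show that $\al$ is a Togliatti map if both degrees are $3$. We may assume that $K$ is algebraically closed.

Let $F$ be the vector of cubic polynomials defining $\al$. Its components span a space $\Vc$ of dimension $4$, since $\be$ is not constant. Represent $\be$ by coprime cubic forms, and let $z\times v$ be the equation of the line through $z$ in the direction $v$. Comparing degrees in $v$, we get
$$
F\wedge\partial_vF\wedge\partial_v^2F=W(z)\,\be(z\times v),\qquad W\ne0.
$$
The function $W$ is a polynomial, because $\be$ has only finitely many points of indeterminacy. On a generic line $\la$, it is proportional to the Wronskian of the three-dimensional space $\Vc|_\la$. In particular, $\deg W\le3$, and we regard $W$ as a cubic form.

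Binary cubics $f=\sum f_it^i$ carry the $\SL_2$-invariant pairing
$$
[f,g]=3f_0g_3-f_1g_2+f_2g_1-3f_3g_0.
$$
A three-dimensional space of binary cubics is orthogonal to its Wronskian. Indeed, the Wronskian and the orthogonal complement are both given by nonzero equivariant maps $\Lambda^3S^3K^2\to S^3K^2$, and these are proportional by Schur's lemma. Therefore, $\Vc$ lies in the space $\Nc(W)$ of all cubics $f$ such that $[f|_\la,W|_\la]=0$ for every $\la$. The dimension of $\Nc(W)$ is projectively invariant and upper semicontinuous in $W$.

Write $f(t,at+b)=\sum f_it^i$. Evaluating the pairing on the ten monomials gives the following table.
$$
\begin{array}{c|c|c}
W&\text{condition, for all }a,b&\Nc(W)\\ \hline
y-x^2&f_1+af_2-3bf_3=0&\langle 1,\ y-x^2\rangle\\
1&f_3=0&\{f:\deg f\le2\}\\
x&f_2=0&\langle 1,\ x,\ y,\ x^3\rangle\\
1+x^3&f_0=f_3&\langle x,\ x^2,\ xy,\ 1+x^3\rangle\\
xy&af_1=bf_2&\langle 1,\ x^3,\ y^3,\ xy\rangle
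\end{array}
$$
For instance, the expression in the first row takes the monomials $1$, $x$, $y$, $x^2$, $xy$, $y^2$, $x^3$, $x^2y$, $xy^2$, $y^3$ to
$$
0,\ \ 1,\ \ a,\ \ a,\ \ b+a^2,\ \ 2ab+a^3,\ \ -3b,\ \ -2ab,\ \ b^2-a^2b,\ \ 3ab^2.
$$

Suppose that $W$ has a nonlinear irreducible factor. In suitable coordinates centered at a generic zero of this factor, $W$ equals $y-x^2$ plus terms of higher weight, where $x$ and $y$ have weights $1$ and $2$. Thus $W$ degenerates to $y-x^2$, and $\dim\Nc(W)\le2$, which is impossible.

Hence $W$ is a product of three linear forms, and it is equivalent to one of the last four entries. If $W=1$, then $\deg\al\le2$. If $W=x$ or $W=1+x^3$, then $\Vc$ contains $q$, $qx$, $qy$ for some $q\neq0$, so $\be$ is linear. Only $W=xy$ remains, and it gives the Togliatti map.
\end{proof}

\section{Configurations}\label{s:conf}
Let $\Omega$ be the set of all points and all lines of $\P^2(\Q)$. A \emph{configuration} is a finite subset $C\subset\Omega$, and its \emph{copies} are the sets $gC$ with $g\in\PGL_3(\Q)$. Let $\Gamma_M$ consist of the points $(x,y)$ and the lines $y=ax+b$, where $x,y,a,b$ are integers of absolute value at most $M$. Every configuration has a copy in some $\Gamma_M$. To see this, move it so that all points are finite and all lines have finite slopes, and clear the denominators by a map $(x,y)\mapsto(dx,d^2y)$.

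A \emph{realization of type $(r,s)$} of a subset of $\Omega$ consists of a field $K$ of characteristic zero and subspaces $A_z,B_\la\subset K^{n+1}$ assigned to its points and lines, such that
$$
\dim A_z=r,\qquad \dim B_\la=s,\qquad A_z\subset B_\la\ \text{ whenever } z\in\la.
$$
As before, $1\le r\le s\le n$. A \emph{refinement} is a realization $(A',B')$ with $A_z\subset A'_z$ and $B'_\la\subset B_\la$. It is \emph{proper} if its type is different. A realization is \emph{algebraic on $C$} if its restriction to $C$ has a refinement given by a rational pair defined at all elements of $C$.

\begin{thm}\label{t:fin}
For every $n$ and every configuration $C$, there is a configuration $C'$ such that each realization of $C'$ is algebraic on some copy of $C$ contained in $C'$.
\end{thm}

This implies the Main Theorem. Take $C=\Gamma_M$, and move the points of $C'$ into $U$ by a projective transformation over $K$. Put $A_z=\Phi(z)$, and let $B_\la$ be a hyperplane containing $\Phi(\la\cap U)$. Then apply Theorem \ref{t:fin} and, if $n=3$, Proposition \ref{p:three}.

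In the rest of this section and in the next one, we assume that Theorem \ref{t:fin} fails for some $n$ and $C$. Call a realization of $\Omega$ \emph{bad} if it is not algebraic on any copy of $C$. Refinements of bad realizations are bad, and so are their translates by $\PGL_3(\Q)$.

We will take limits in the following sense. Consider a sequence of realizations of one type, such that each element of $\Omega$ belongs to all but finitely many of their domains. Their ultraproduct along a nonprincipal ultrafilter is a realization of $\Omega$ over the ultraproduct of the fields. We call it the \emph{limit} of the sequence. By Lemma \ref{l:deg}, a rational pair is given by boundedly many coefficients, so being algebraic on a given copy of $C$ is a first order property. By \L o\'s's theorem, bad realizations exist, and limits of bad realizations are bad.

Fix the type $(r,s)$ of a bad realization with the least possible $s-r$. From now on, bad realizations are assumed to have this type.

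\begin{lem}\label{l:N}
There is $N\ge1$ such that no bad realization has a proper refinement on a copy of $\Gamma_N$.
\end{lem}

\begin{proof}
Otherwise, for each configuration, some bad realization has a proper refinement on it. Exhaust $\Omega$ by configurations, and pass to a subsequence on which the type of the refinement is constant. In the limit, we get a bad realization with a proper refinement on all of $\Omega$. This contradicts the minimality of $s-r$.
\end{proof}

A \emph{progression} is the image of $\{-N,\dots,N\}\subset\P^1(\Q)$ under a projective isomorphism of $\P^1(\Q)$ with a line or with a pencil of lines. A progression $P$ of points on a line $\la$ is \emph{tight} if $\sum_{z\in P}A_z=B_\la$. A progression $P$ of lines through a point $z$ is \emph{tight} if $\bigcap_{\la\in P}B_\la=A_z$. A realization of $\Omega$ is \emph{tight} if all progressions are tight.

\begin{prop}\label{p:tight}
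There is a tight bad realization.
\end{prop}

We use the theorem of Furstenberg and Katznelson \cite{FK}. Given a finite set $S\subset\Q^2$ and $\varepsilon>0$, there is $T$ such that every subset of $\{1,\dots,T\}^2$ with at least $\varepsilon T^2$ elements contains a set $t_0+dS$, where $t_0\in\Q^2$ and $d$ is a positive integer.

\begin{proof}[Proof of Proposition \ref{p:tight}]
Fix a bad realization. It suffices to show that any finite list of progressions is taken to a list of tight ones by some element of $\PGL_3(\Q)$. A limit of translates is then tight and bad. We may assume that all points involved in the list are finite and that all lines involved have finite slopes.

Let $H$ be the group of maps
$$
(x,y)\mapsto(x+i,\ y+jx+k),\qquad i,j,k\in\Z.
$$
It is nilpotent, so it carries a right invariant finitely additive probability measure $\mu$. It is enough to prove that, for each progression $P$ in the list, the set $X=\{h\in H: hP\text{ is not tight}\}$ has measure zero.

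Let $P$ consist of lines through a point $z$. Choose $\ell\in\mathrm{GL}_2(\Q)$ taking the slopes $-N,\dots,N$ to the slopes of the lines of $P$. Let $S$ be the $\ell$-image of the set of points of $\Gamma_N$. Identify $\Z^2$ with the subgroup $j=0$ of $H$, and put $X_h=\{t\in\Z^2:ht\in X\}$.

Suppose that $X_h$ contains a set $t_0+dS$, and define $g(u)=h(z+t_0+d\,\ell(u))$. For a point $u\in\Gamma_N$, put $t=t_0+d\,\ell(u)$. All lines of $g\Gamma_N$ through $g(u)$ belong to the progression $htP$, which is not tight. Hence $A_{g(u)}$ can be enlarged by one dimension within all the corresponding spaces $B_\la$. This gives a refinement of type $(r+1,s)$ on $g\Gamma_N$, contrary to Lemma \ref{l:N}.

It follows that, for each $\varepsilon>0$, there is $T$ such that $X_h$ has fewer than $\varepsilon T^2$ points in $\{1,\dots,T\}^2$ for every $h$. Integrating over $h$ and using right invariance, we get $\mu(X)\le\varepsilon$.

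For a progression of points, the same argument applies in the dual plane. One uses the subgroup $i=0$, which acts by translations on the coefficients $(a,b)$ of lines, and refinements of type $(r,s-1)$.
\end{proof}

\section{Rationality}\label{s:padic}
We now show that some tight bad realization is generically given by a rational pair. This contradiction will prove Theorem \ref{t:fin}.

\subsection{The field of a realization}
The \emph{field $L$ of a realization} is generated over $\Q$ by the ratios of the Pl\"ucker coordinates of the spaces $A_z$ and $B_\la$. All these spaces are defined over $L$. Two realizations are \emph{isomorphic} if some isomorphism of their fields matches the corresponding spaces.

\begin{lem}\label{l:seed}
All spaces of a tight realization are obtained from the spaces $A_z$, where $z\in\Z^2$ and $\|z\|_\infty\le(2N+1)^2$, by sums and intersections. The sequence of operations does not depend on the realization.
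\end{lem}

\begin{proof}
Suppose that $A_z$ is known at the integer points with $\|z\|_\infty\le T$, where $T\ge(2N+1)^2$. Consider an integer point $z$ of norm $T+1$. By symmetry, let $z=(T+1,y)$ with $y\ge0$. The points $z-j(1,a)$ with $1\le j,a\le 2N+1$ have norm at most $T$. For each $a$, they form a progression, and so determine $B_\la$ for the line of slope $a$ through $z$. These lines also form a progression, and so determine $A_z$. By induction, we reach all integer points, and hence all lines of $\Omega$ through integer points.

Join an arbitrary rational point $z$ to $2N+1$ consecutive integer points of a line missing $z$. This gives a progression of known lines, which determines $A_z$. The remaining lines are determined by their points.
\end{proof}

\begin{lem}\label{l:action}
There are a tight bad realization with a finitely generated field $L$, and an action on $L$ of a finite index subgroup $\Lambda\subset\SL_3(\Z)$, such that $\gamma(A_z)=A_{\gamma z}$ for all $\gamma\in\Lambda$ and all $z$.
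\end{lem}

\begin{proof}
The finitely many initial spaces of Lemma \ref{l:seed} form a point of a fixed product of Grassmannians. Let $Z$ be the smallest closed subvariety over $\Q$ containing this point. By the lemma, $L=\Q(Z)$, and $Z$ determines the tight realization up to isomorphism.

Let $\delta$ be the largest value of $\dim Z$ among tight bad realizations. Suppose that infinitely many distinct varieties $Z_i$ of dimension $\delta$ occur. A limit of the corresponding realizations is tight and bad. Its variety $Z$ is given by finitely many equations over $\Q$, so it contains infinitely many $Z_i$. Then $\dim Z>\delta$, which is impossible.

Thus there are only finitely many isomorphism classes with $\dim Z=\delta$. Translation does not change $L$, so $\SL_3(\Z)$ permutes these classes. Let $\Lambda$ be the stabilizer of one of them. Each $\gamma\in\Lambda$ defines a unique automorphism of $L$ taking every $A_z$ to $A_{\gamma z}$. By uniqueness, this is an action.
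\end{proof}

\subsection{An invariant absolute value}
The next lemma and its proof are a version, for fields, of an argument of Cantat and Xie \cite{CX}. Finite index subgroups of $\SL_3(\Z)$ are finitely generated and have Kazhdan's property (T): a unitary representation with almost invariant vectors has a nonzero invariant vector \cite{BHV}.

\begin{lem}\label{l:abs}
Let a finite index subgroup $\Lambda\subset\SL_3(\Z)$ act on a finitely generated field $L$ of characteristic zero. Then there are a prime $p$, an extension of the $p$-adic absolute value to $L$, and a finite index subgroup $\Lambda_0\subset\Lambda$ such that
$$
|\gamma f-f|\le|p|^2|f|\qquad\text{for all }\gamma\in\Lambda_0,\ f\in L.
$$
\end{lem}

\begin{proof}
Let $\delta$ be the transcendence degree of $L$. Choose a finitely generated ring $R$, smooth over $\Z$, with fraction field $L$, and fix a finite generating set of $\Lambda$. Birational models share a dense open subset. Hence there is a nonzero $\Delta\in R$ such that, for each maximal ideal $\mf\not\ni\Delta$ and each generator $\gamma$, the ring $\gamma(R_\mf)$ is again a localization of $R$ at a maximal ideal.

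Take a large prime $p$. Let $q=p^m$, where $m$ tends to infinity through the multiples of a suitable integer. By the Lang--Weil estimates \cite{LW}, there are at least $q^\delta/2$ homomorphisms $R\to\F_q$, and only $O(q^{\delta-1})$ of them kill $\Delta$.

Let $Y$ be the set of all subrings of $L$ of the form $\gamma(R_\mf)$, where $\gamma\in\Lambda$ and $\mf\ni p$ is maximal. Define $\phi_q\in\ell^2(Y)$ by $\phi_q(R_\mf)=[R/\mf:\F_p]^{1/2}$ if $R/\mf$ embeds in $\F_q$, and by zero elsewhere. Then $\|\phi_q\|^2$ is the number of homomorphisms $R\to\F_q$. For a generator $\gamma$, the product $\langle\gamma\phi_q,\phi_q\rangle$ is at least the number of those not killing $\Delta$. Hence the normalized vectors $\phi_q$ are almost invariant. By property (T), the space $\ell^2(Y)$ has a nonzero invariant vector, so $Y$ contains a finite orbit.

Thus a finite index subgroup preserves a regular local ring $(\Oc,\mf)$ with fraction field $L$ and with a finite residue field of characteristic $p$. By regularity, the $\mf$-adic order extends to a valuation $\nu$ of $L$. Put $k=2\nu(p)$, and let $\Lambda_0$ be the kernel of the action of our subgroup on the finite ring $\Oc/\mf^{k+1}$. For $\gamma\in\Lambda_0$, we have $(\gamma-1)\mf^j\subset\mf^{j+k}$ for all $j\ge0$. Therefore, $\nu(\gamma f/f-1)\ge k$ for all nonzero $f\in\Oc$. This inequality passes to quotients, so it holds on $L\setminus\{0\}$. Take the absolute value defined by $\nu$.
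\end{proof}

\subsection{Proof of Theorem \ref{t:fin}}
Take the realization from Lemma \ref{l:action} and the absolute value from Lemma \ref{l:abs}. Extend scalars from $L$ to its completion $\widehat L$. The group $\Lambda_0$ contains the translations $\gamma_1$, $\gamma_2$ by $(m,0)$ and $(0,m)$ for some $m\ge1$. Rescale the affine coordinates so that $m=1$. As in \cite{Po}, for $f\in L$ and $(x,y)\in\Z^2$ we have
$$
\gamma_1^x\gamma_2^yf=\sum_{i,j\ge0}\binom xi\binom yj(\gamma_1-1)^i(\gamma_2-1)^jf.
$$
Since $|i!|\ge|p|^i$, the term with indices $i,j$ is a polynomial in $x,y$ whose coefficients have absolute value at most $|p|^{i+j}|f|$. Thus the sum is a power series converging on the closed unit bidisk. Recall that such a series, in any number of variables, is zero if it vanishes at all integer points.

Apply this to a basis of $A_{(0,0)}$ defined over $L$. We get convergent vector series $f_1,\dots,f_r$ whose values at each $z\in\Z^2$ form a basis of $A_z$. Let $z,v\in\Z^2$ with $v\ne0$, and let $\la$ be the line through $z$ in the direction $v$. By tightness, the vectors $f_i(z+tv)$ with $t\in\Z$ span $B_\la$. A linear form kills all these vectors if and only if it kills all their Taylor coefficients in $t$. Hence $B_\la$ is the span of the derivatives $\partial_v^kf_i(z)$.

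As this holds for all integer $z$ and $v\ne0$, the generic dimension of the span of the derivatives is $s$. Formula \eqref{e:w} gives a nonzero series $w(z,v)$ that is a homogeneous polynomial in $v$. At integer $z,v$, it either vanishes or represents $B_\la$. Choose $o\in\Z^2$ such that $w(o_j,\cdot)\ne0$ for all the points $o_j=o+(0,j)$ with $|j|\le N$. This is possible because a product of nonzero series is nonzero.

For a rational point $z$ outside finitely many lines, the lines $zo_j$ form a progression, and $B_{zo_j}$ is represented by $w(o_j,z-o_j)$, a polynomial in $z$. Since
$$
A_z=\bigcap_{|j|\le N}B_{zo_j},
$$
the map $A$ agrees with a rational map $\al$ on a nonempty Zariski open subset of $\P^2(\Q)$. Next, a generic rational line $\la$ meets $2N+1$ suitable consecutive vertical lines in a progression contained in this open set. Hence $B$ also agrees with a rational map $\be$ on a nonempty Zariski open set of rational lines.

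Both maps are defined over $L$, since their coefficients are determined by linear equations over $L$. By the density of rational flags and by tightness, $(\al,\be)$ is a rational pair. A generic copy of $C$ lies in the two open sets, so the realization is algebraic on it. This contradicts badness, and proves Theorem \ref{t:fin} and the Main Theorem. \qed

\section{Measurable planarizations}\label{s:meas}
From now on, $K=\R$ and $U$ is open. Fix an open disk $U_0\subset U$ in some affine chart. The following proposition needs no regularity.

\begin{prop}\label{p:spread}
For every $n$, there is $M$ with the following property. Let $\Phi:U\to\P^n$ be a planarization, and let $V\subset U_0$ be a grid of size $M$, given by $g\in\PGL_3(\R)$. Suppose that $\Phi|_V$ is a section of a rational pair $(\al,\be)$ of type $(1,n)$. Then $\Phi=\al$ on $U\cap g\P^2(\Q)$ outside an algebraic curve.
\end{prop}

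\begin{proof}
Put $D=n(n-1)/2$. The lines $\la$ at which $\be$ is undefined, or for which $\al|_\la$ does not span $\be(\la)$, lie on a curve $\Sigma^*\subset\P^{2*}$. By Lemma \ref{l:deg}, its degree can be bounded in terms of $n$. Define $\Sigma\subset\P^2$ dually. Call a line \emph{exceptional} if it is a point of $\Sigma^*$ or a component of $\Sigma$, and define exceptional points dually. A non-exceptional line $\la$ has boundedly many exceptional points, and the $\al$-images of any $D+1$ of its other points span $\be(\la)$. The dual statements hold too.

Call a point $z\in U$ \emph{settled} if it is exceptional or $\Phi(z)=\al(z)$. Call a line $\la$ \emph{settled} if it is exceptional or $\Phi(\la\cap U)$ lies in $\be(\la)$. By the above, there is $m=m(n)$ for which the following rule holds:
\begin{equation}\label{e:rule}
\begin{gathered}
\text{a line containing $m$ settled points is settled;}\\
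\text{a point of $U$ lying on $m$ settled lines is settled.}
\end{gathered}
\end{equation}

Take $M>4m^2$, and use the coordinates of the grid. The line at infinity of the chart of $U_0$ misses one of the four open quadrants. A lattice square in this quadrant with vertices in $V$ lies in $U_0$, by convexity. After an integer translation, we may therefore assume that $U$ contains the square $Q=[-2m^2,2m^2]^2$ and that all integer points of $Q$ are settled.

Suppose that all points of $Q\cap\tau\Z^2$ are settled, where $0<\tau\le1$, and let $z\in Q\cap\frac\tau2\Z^2$. By symmetry, assume that the coordinates of $z$ are nonnegative. There are $m$ pairwise nonproportional vectors $v\in\{1,\dots,2m\}^2$ congruent to $2z/\tau$ modulo $2$. For each of them, the points $z-\frac\tau2(2l+1)v$ with $0\le l<m$ belong to $Q\cap\tau\Z^2$. By \eqref{e:rule}, the point $z$ is settled.

Thus all dyadic points of $Q$ are settled. So is every rational line through an interior dyadic point, because it contains infinitely many such points. Every rational point of $U$ lies on infinitely many of these lines.
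\end{proof}

We turn to Theorem \ref{t:meas}. We may assume that the preimage of every plane is a null set. For almost every line $\la$ meeting $U$, the restriction of $\Phi$ to $\la\cap U$ is measurable. Let $G(\la)$ be the smallest projective subspace containing almost all of its values. It is the image of the integral along $\la\cap U$ of the orthogonal projector onto $\Phi(z)$, so it depends measurably on $\la$.

\begin{lem}\label{l:cotriv}
Suppose that, for some $e\in\P^3$, the set $\Lc$ of lines for which $G(\la)\cup\{e\}$ is coplanar has positive measure. Then $\Phi$ is co-trivial on a set of positive measure.
\end{lem}

\begin{proof}
Let $\psi$ be the composition of $\Phi$ with the projection from $e$ to $\P^2$. It is defined almost everywhere, and the $\psi$-preimages of lines are null. After removing a null set from $\Lc$, for each $\la\in\Lc$ there is a unique line $\chi(\la)$ containing $\psi(z)$ for almost all $z\in\la\cap U$. Call a flag $(z,\la)$ \emph{good} if $\la\in\Lc$ and $\psi(z)\in\chi(\la)$.

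By Fubini's theorem and the Lebesgue density theorem, we can choose $\la_0\in\Lc$ and points $o_1,o_2,o_3\in\la_0\cap U$ with two properties. The points $\psi(o_i)$ are distinct and lie on $\chi(\la_0)$. In the pencil at $o_i$, the line $\la_0$ is a density point of the set of $\la$ for which $(o_i,\la)$ is good.

Let $E$ consist of all $z\in U\setminus\la_0$ such that $\psi(z)\notin\chi(\la_0)$ and the six flags $(o_i,zo_i)$, $(z,zo_i)$ are good. It has density one at any fourth point of $\la_0\cap U$, so its measure is positive. Send $\la_0$ and $\chi(\la_0)$ to infinity. In both planes, choose coordinates in which the three pencils consist of the level lines of $x$, $y$ and $x+y$. Then, on $E$,
$$
\psi(x,y)=(\psi_1(x),\psi_2(y)),\qquad \psi_1(x)+\psi_2(y)=\psi_3(x+y)
$$
for some measurable functions $\psi_i$.

Take a square $I\times J$ in which $E$ has relative measure above $0.99$. For small $t$, the identity
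$$
\psi_1(x+t)-\psi_1(x)=\psi_2(y+t)-\psi_2(y)
$$
holds on a subset of relative measure above $0.98$. Hence its two sides equal one number $\varphi(t)$ on subsets of $I$ and $J$ of relative measure above $0.9$. The function $\varphi$ is measurable, and $\varphi(t+t')=\varphi(t)+\varphi(t')$ for small $t,t'$. So $\varphi(t)=\kappa t$ near zero.

By Fubini's theorem, those level sets of $\psi_1(x)-\kappa x$ that have positive measure cover at least $0.9$ of $I$. The same holds for $\psi_2(y)-\kappa y$ and $J$. There are countably many such level sets, so some product of two of them meets $E$ in positive measure. On this intersection $\psi$ is affine, and hence $\Phi$ is co-trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:meas}]
We may assume that no point $e$ is as in Lemma \ref{l:cotriv}. Then, for almost every $\la$, the space $G(\la)$ is a plane, and so contains all of $\Phi(\la\cap U)$. By Fubini's theorem, almost every quadruple of points of $U$ has non-coplanar images. Likewise, for almost every quadruple of lines meeting $U$, the planes $G(\la)$ have no common point.

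The group $\PGL_3(\R)$ is transitive on quadruples in general position. Hence, for almost every $g$, these properties hold for all lines of $g\Omega$ meeting $U$ and for all relevant quadruples in general position in $g\Omega$. Fix such a $g$, and take $M$ from Proposition \ref{p:spread}. Apply Theorem \ref{t:fin}, with $C=\Gamma_M$, to the realization $(\Phi,G)$ on a copy of $C'$ in $g\Omega$ with points in $U_0$. To lines missing $U$, assign arbitrary planes.

The resulting pair has type $(1,3)$. Indeed, by the proof of Proposition \ref{p:three}, any other type makes the images of all points of the copy of $\Gamma_M$ coplanar, or gives the planes of all its lines a common point. By Proposition \ref{p:spread}, the map $\Phi$ agrees on $U\cap g\P^2(\Q)$, outside a curve, with a quadratic, dual quadratic or Togliatti map $\al_g$.

Extend $\Phi$ by a constant outside $U$. For $z\in\R^2$, let $q_j(z)\in2^{-j}\Z^2$ be obtained by rounding the coordinates down. Translations of a Lie group are continuous for local convergence in measure. Hence, for each $z$, the functions $g\mapsto\Phi(gq_j(z))$ converge locally in measure to $g\mapsto\Phi(gz)$. By dominated convergence, the same holds jointly in $(g,z)$. Along a subsequence, the convergence holds almost everywhere.

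Choose $g$ for which $\al_g$ exists and the convergence holds for almost all $z$. Then $\Phi=\al_g$ almost everywhere in $U$. For any $z\in U$, almost every line through $z$ now contains infinitely many settled points. By \eqref{e:rule}, all points of $U$ are settled.
\end{proof}

\section{Continuous planarizations}\label{s:cont}
For continuous maps, derivatives can be obtained by averaging. We write $(x,a,b)$ for the flag formed by the line $y=ax+b$ and its point with abscissa $x$. We need two standard facts about the Sobolev spaces $H^t$, $t\ge0$. First, for $\phi\in C_c^\infty(\R^3)$, the weighted Radon transform
$$
(R_\phi f)(a,b)=\int\phi(x,a,b)f(x,ax+b)\,dx
$$
maps $H^t_{\mathrm{loc}}$ to $H^{t+1/2}$. It is a Fourier integral operator of order $-1/2$ associated with a local canonical graph \cite{Ho}. The same holds for integration over pencils. Second, a smooth function of finitely many bounded functions from $H^t_{\mathrm{loc}}$ belongs to $H^t_{\mathrm{loc}}$ \cite[Chapter 5]{RS}.

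\begin{proof}[Proof of Theorem \ref{t:cont}]
Consider a nonempty open set $O$ of flags, and continuous families of subspaces $A_z$, $B_\la$ of dimensions $r\le s\le n$, such that
$$
\Phi(z)\subset A_z\subset B_\la\qquad\text{for all }(z,\la)\in O.
$$
Such data exist: take $A=\Phi$, and let $B_\la$ be the span of $\Phi(\la\cap U)$ on the open set of lines where its dimension is largest. Choose the data so that $s-r$ is least. This minimality persists when $O$ is shrunk.

Let $\Pi_A$ denote the orthogonal projector onto $A$. Take a nonzero $\phi\ge0$ in $C_c^\infty(O)$. The image of the matrix $R_\phi\Pi_A$ at $\la$ is the span of the spaces $A_z$ with $\phi(z,\la)>0$. On the open set where the rank is largest, this image is continuous and lies in $B_\la$. By minimality, it equals $B_\la$. The dual argument applies to $\Pi_{B^\perp}$. In particular:
\begin{itemize}
\item[$(*)$] every nonempty open subset of $O$ contains finitely many flags $(z_j,\la)$ with $\sum A_{z_j}=B_\la$, and finitely many flags $(z,\la_j)$ with $\bigcap B_{\la_j}=A_z$.
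\end{itemize}

Where $R_\phi\Pi_A$ has rank $s$, the matrix $\Pi_B$ is its spectral projector for the $s$ largest eigenvalues, which is locally a smooth function of the entries. Hence $\Pi_A\in H^t_{\mathrm{loc}}$ implies $\Pi_B\in H^{t+1/2}_{\mathrm{loc}}$ after shrinking $O$. The same is true with $A$ and $B$ interchanged. Start with $t=0$. After finitely many steps, the Sobolev embedding shows that $A$ has a frame $f_1,\dots,f_r$ of class $C^{n+1}$.

Shrink $O$ to a box on which the spaces $E_0,\dots,E_n$ of Section \ref{s:pairs} have constant dimensions. They lie in $B_\la$, so $E_{k+1}=E_k$ for some $k\le s-r$. Then $E_k$ is constant along each line, and minimality gives $E_k=B_\la$. After one more shrinking, $B_\la$ is represented on $O$ by a multivector \eqref{e:w}. Thus $B$ is rational along each pencil within $O$.

Choose flags $(z,\la_j)$ as in $(*)$, and points $o_j\ne z$ with $(o_j,\la_j)\in O$. For $z'$ near $z$, we have $A_{z'}=\bigcap B_{z'o_j}$, so $A$ is rational near $z$. Shrink $O$ accordingly, and choose flags $(z_j,\la)$ as in $(*)$. For $\la'$ near $\la$, the space $B_{\la'}$ is spanned by the values of $A$ at the points where $\la'$ meets the vertical lines through the $z_j$. So $B$ is rational near $\la$.

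By $(*)$, the two rational maps form a rational pair, and $\Phi$ is a section of it on an open set. For $n=3$, apply Proposition \ref{p:three}.
\end{proof}

\section{A discontinuous example}\label{s:ex}

\begin{prop}
There is a planarization $\Phi:\R^2\to\P^3$ that is not trivial, co-trivial or continuous on any nonempty open set.
\end{prop}

\begin{proof}
By the axiom of choice, there is a field embedding $\sigma:\R\to\C$ whose image is not contained in $\R$. The closure of its graph is a real subalgebra of $\R\times\C$ projecting onto $\C$. There is no algebra homomorphism $\C\to\R$, so the graph is dense.

Identify $\P^3$ with the set of real lines through the origin of $\C^2$, and put
$$
\Phi(x,y)=\R\cdot(\sigma(x)-i,\ \sigma(y)).
$$
This is well defined, since $-1$ is not a square in $\sigma(\R)$. The map $(x,y)\mapsto(\sigma(x)-i,\sigma(y))$ takes each line into a complex affine line, whose real span has dimension at most three. Hence $\Phi$ is a planarization.

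Let $V$ be open and nonempty. Since the graph of $\sigma$ is dense, $\Phi(V)$ is dense in $\P^3$. This holds for every such $V$, so $\Phi|_V$ is neither trivial nor continuous. For the same reason, each segment is mapped densely into its complex line, and the complex lines coming from segments in $V$ are dense among all complex lines. Every real hyperplane of $\C^2$ is spanned by a complex affine line. Thus the planes spanned by the images of these segments are dense in $\P^{3*}$, and $\Phi|_V$ is not co-trivial.
\end{proof}

\end{document}
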